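# Avalanches and Aftershocks under Many Coherent Stresses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coherent noise model of Newman and Sneppen in the version where each agent feels $M$ independent stresses of typical size $\sigma$. For large $M$ with $\alpha=M\sigma<1$ we derive the tail of the stationary avalanche distribution, including its amplitude and cutoff, without the time-averaged approximation. It is a power law with exponent $\tau=1+1/(1-\alpha)$, multiplied by a logarithm. Every exponent above 2 therefore occurs, and the value 3, proposed on numerical grounds as the large-$M$ limit, corresponds to $\alpha=\frac12$. The logarithm is due to aftershocks, which make up almost all large events and which we prove to obey Omori's $t^{-1}$ law.

## I. Introduction

Power-law distributions of event sizes are often taken as a sign of self-organized criticality [1]. Newman and Sneppen [2] showed that non-interacting agents can produce them too, provided that all the agents feel the same random stress. Their model gives $p(s)\propto s^{-\tau}$ with $\tau$ near 2. It has since been applied to mass extinction and has become a standard example of scaling without criticality [3–6].

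The theory of the size distribution rests on the time-averaged approximation (TAA), which replaces the fluctuating distribution of thresholds by its mean [2,3]. The TAA cannot describe aftershocks. These have been treated by heuristic arguments, mean-field theory and simulation [2,3,7,8].

Still less is known when several kinds of stress act at once. From simulations with up to $M=50$ kinds, Newman and Sneppen suggested that $\tau$ rises towards 3 as $M$ grows [2]. Later discussions reduce the problem approximately to a single stress [3,4], and a simulation with $M=10$ gave an exponent near 2 [4]. We know of no derivation of the dependence on $M$.

In this paper we determine the avalanche tail for large $M$, with all errors controlled, and find that the exponent depends on the product $M\sigma$. The model is that of Ref. [2], with uniform thresholds and exponential stresses. Each agent has $M$ thresholds $x_1,\dots,x_M$, drawn independently and uniformly from $[0,1)$. A time-step has two parts:

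1. Stresses $\eta_{t,j}=\sigma\omega_{t,j}$, $j=1,\dots,M$, are applied to all agents, the $\omega_{t,j}$ being independent unit exponentials. An agent with $x_j<\eta_{t,j}$ for some $j$ moves and redraws all its thresholds. The fraction $s_t$ of agents that move is the avalanche size.
2. Each agent, independently with probability $f$, ages and redraws all its thresholds.

As in Ref. [2], the number of agents is infinite. Thus $s_t$ is the probability, given the stresses, that a particular agent moves at time $t$. An agent forgets its past when it ages, so this defines a unique stationary sequence. We write $\bar s$ for its mean.

## II. Results

Fix $0<\alpha<1$ and set
$$\sigma=\alpha/M,\qquad \beta=1/(1-\alpha).$$
Let $H_k$ be the harmonic numbers, with $H_0=0$, and let $\gamma$ be Euler's constant. The answer has two ingredients. The first describes relaxation after a shock. It is the sequence $\rho_n$ defined by
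$$\sum_{n\ge0}\rho_n\zeta^n=\Big[(1-\zeta)\sum_{k\ge0}e^{-\alpha H_k}\zeta^k\Big]^{-1}.\tag{1}$$
We shall see that $\rho_n\sim c_\alpha n^{\alpha-1}$, where $c_\alpha=e^{\alpha\gamma}\sin(\pi\alpha)/\pi$.

The second describes the shocks themselves. Take a Poisson process on $(0,\infty)\times\mathbb R$ with intensity $e^{-v}\,dt\,dv$, and let $T_v$ be the first time at which it has a point above level $v$. For $z\ge0$ put
$$Q_z(x)=\frac1{\Gamma(1-\alpha)}\int_0^x t^{-\alpha}e^{-z^\beta t}\,dt,\qquad I_z(v)=\int_{-\infty}^vQ_z(T_{v'})\,dv',$$
$$\chi(z)=\int_{-\infty}^\infty e^{-v}\,\mathbb P\big(I_z(v)>1\big)\,dv .$$
For $z>0$ define
$$\phi(z)=z^{-\beta}\chi(z),\qquad \Phi(z)=\sum_{n\ge0}\phi(z/\rho_n).\tag{2}$$

**Theorem 1.** *There is $\kappa=\kappa(\alpha)>0$ with the following property. Fix $z_0>0$ and let $M\to\infty$ with $e^{-M^\kappa}\le f\le M^{-\beta}$. Then $\bar s\sim e^{\alpha\gamma}f^{1-\alpha}/\Gamma(1-\alpha)$ and, uniformly for $\bar s\le s\le z_0\sigma$,*
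$$\mathbb P(s_t>\bar s+s)\sim Mf\,\Phi(s/\sigma).\tag{3}$$
*As $z\to0$, $\Phi(z)\sim A\,z^{-\beta}\log(1/z)$, where*
$$A=\beta\Big[\frac{c_\alpha}{\Gamma(2-\alpha)}\Big]^\beta\,\mathbb E\,\Theta^\beta,\qquad \Theta=\int_{-\infty}^0T_v^{1-\alpha}\,dv.\tag{4}$$

In the window $\bar s\ll s\ll\sigma$, which can be made to span arbitrarily many decades, the cumulative distribution is therefore
$$\mathbb P(s_t>s)\sim A\,Mf\,\Big(\frac\sigma s\Big)^{\tau-1}\log\frac\sigma s,\qquad \tau=1+\frac1{1-M\sigma}.\tag{5}$$

The proof has four steps. We write an exact renewal equation, linearize it, show that a large avalanche is caused by a single stress, and compute the effect of that stress.

Throughout,
$$q=1-f,\qquad \ell=\log(1/f),\qquad K=\lceil f^{-2}\rceil,\qquad \mu=\min(\alpha,\tfrac12),$$
and $\kappa<\frac12$. The symbol $\|\cdot\|$ denotes the $L^\beta$ norm. The symbol $\lesssim$ hides constants depending only on $\alpha$ and $z_0$, and $M$ is assumed large. Sums such as $\sum_{k>K}k^Cq^k$ are smaller than every power of $f$, and we call them negligible.

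### The renewal equation

Let $m_j(a,t)=\max_{a<i\le t}\omega_{i,j}$, with $m_j(t,t)=0$. Thresholds drawn at time $a$ withstand all stresses up to time $t$ with probability
$$G(a,t)=\prod_{j=1}^M\big(1-\sigma m_j(a,t)\big)_+ .$$
The fraction of agents that redraw at time $t$ is $u_t=f+qs_t$. Sorting the agents by their last redraw gives
$$\sum_{k\ge0}q^k\,u_{t-k}\,G(t-k,t)=1.\tag{6}$$
Put $\bar G_k=\mathbb E\,G(0,k)$ and $w_k=q^k\bar G_k$. Since $u_{t-k}$ is independent of $G(t-k,t)$,
$$W:=\mathbb Eu_t=\Big(\sum_kw_k\Big)^{-1},\qquad s_t-\bar s=(u_t-W)/q.\tag{7}$$
Define $\hat G$, $d_k$ and $r_k$ by
$$\hat G(\zeta)=\sum_{k\ge0}\bar G_k\zeta^k,\qquad \frac1{\hat G(\zeta)}=1-\sum_{k\ge1}d_k\zeta^k,\qquad r_k=1-\sum_{i\le k}d_i .$$
Then $W=1-\sum_k d_kq^k$, and $r_k$ has generating function $1/[(1-\zeta)\hat G(\zeta)]$. For $M=1$ an equivalent recursion for the mean activity appears in Ref. [7].

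**Lemma 1.**

(a) *$d_1\ge d_2\ge\dots\ge0$ and $\sum_k d_k\le1$.*

(b) *$\bar G_k\lesssim(k+1)^{-\alpha}$ for all $k$, and $\bar G_k\sim e^{-\alpha H_k}$ uniformly for $k\le K^2$.*

(c) *$W\sim e^{\alpha\gamma}f^{1-\alpha}/\Gamma(1-\alpha)$, and $\rho_k\sim c_\alpha k^{\alpha-1}$ as $k\to\infty$. Uniformly for $k\le K$ we have $r_k\sim\rho_k$ and $d_k\lesssim k^{\alpha-2}$.*

*Proof.* (a) This is a classical property of moment sequences [9], and we include the argument. Averaging over the stresses first gives $\bar G_k=\mathbb E\,\lambda^k$, where $\lambda=\prod_j(1-e^{-x_j/\sigma})\in(0,1)$.

Suppose that $\lambda$ takes only $n$ values. Then $\hat G$ is rational and increases between its $n$ poles, all of which exceed 1. So its $n-1$ zeros $\zeta_l$ are real, simple and greater than 1, and
$$1/\hat G=a-b\zeta+\sum_l\frac{e_l}{\zeta-\zeta_l},\qquad b>0,\quad e_l=1/\hat G'(\zeta_l)>0.$$
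Hence $d_k=b\,\mathbf 1_{k=1}+\sum_le_l\zeta_l^{-k-1}$, which is nonnegative and nonincreasing. The general case follows by approximation, because $d_k$ is a polynomial in $\bar G_1,\dots,\bar G_k$. Positivity of $1/\hat G$ on $[0,1)$ gives $\sum_k d_k\le1$.

(b) The maximum $m_k$ of $k$ unit exponentials has the law of $\sum_{i\le k}\omega_i/i$. Therefore
$$\bar G_k\le(\mathbb Ee^{-\sigma m_k})^M=\prod_{i\le k}(1+\sigma/i)^{-M}\lesssim(k+1)^{-\alpha}.$$
Also $\bar G_k=\bar g_k^{\,M}$, where $\bar g_k=\mathbb E(1-\sigma m_k)_+=1-\sigma H_k+O(ke^{-1/\sigma})$. For $k\le K^2$ this gives $\log\bar G_k=-\alpha H_k+O(\ell^2/M)$.

(c) Let $k=k(M)\to\infty$ with $k\le K$. By (b) and dominated convergence, for each $x>0$,
$$\hat G(e^{-x/k})\sim e^{-\alpha\gamma}\Gamma(1-\alpha)(k/x)^{1-\alpha}.$$
This gives the formula for $W$. It also shows that the Laplace transform of the measure $k^{-\alpha}\sum_ir_i\delta_{i/k}$ tends to that of $c_\alpha t^{\alpha-1}dt$. The continuity theorem for Laplace transforms [10] and the monotonicity of $r_i$ then give $r_k\sim c_\alpha k^{\alpha-1}$.

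For fixed $k$ we have $r_k\to\rho_k$. So $\rho_k$ is monotone too, and the same argument applies to it. Finally, (a) gives $d_k\le 2r_{\lfloor k/2\rfloor}/k$. ∎

Now put $D(a,t)=G(a,t)-\bar G_{t-a}$. From Eq. (6) at time $t$, subtract $d_iq^i$ times Eq. (6) at time $t-i$, for every $i\ge1$. The result is the exact equation
$$u_t=W+\sum_{k\ge1}q^ku_{t-k}Y(t-k,t),\qquad Y(a,t)=-D(a,t)+\sum_{i=1}^{t-a}d_iD(a,t-i).\tag{8}$$
The factor $Y(t-k,t)$ depends only on stresses after time $t-k$, so it is independent of $u_{t-k}$.

### Linearization

For each type of stress define
$$Z_j=\sum_{i=1}^Kd_iq^i\sum_{n\ge0}w_n\big[m_j(t-i,t)-m_j(t-i-n,t-i)\big]_+ .\tag{9}$$
These variables are nonnegative, independent and identically distributed.

**Lemma 2.** *We have $\mathbb EZ_j\lesssim\ell$, $\|Z_j\|\lesssim\ell^2$ and*
$$\Big\|\frac{u_t}W-1-\sigma\sum_{j=1}^M(Z_j-\mathbb EZ_j)\Big\|\lesssim\ell^4M^{-2\mu}.\tag{10}$$

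*Proof.* For a random sequence $X=(X_k)_{1\le k\le K}$ put
$$\|X\|_*=\max_k\|X_k\|+\max_{k,\ 1\le i\le k/2}(k/i)^{1-\alpha}\|X_k-X_{k-i}\|.$$
If $X$ and $X'$ are independent, then $\|XX'\|_*\le\|X\|_*\|X'\|_*$. We need two further properties of this norm.

First, let
$$(\mathcal LX)_k=-\bar G_kX_k+\sum_{i=1}^kd_i\bar G_{k-i}X_{k-i},\qquad X_0=0.$$
Then
$$\|(\mathcal LX)_k\|\lesssim\|X\|_*\,(1+\log k)/k\qquad(k\le K).\tag{11}$$
To see this, write
$$(\mathcal LX)_k=-r_k\bar G_kX_k+\sum_{i=1}^kd_i(\bar G_{k-i}X_{k-i}-\bar G_kX_k).$$
By Lemma 1, the first term and the terms with $i>k/2$ contribute $O(\|X\|_*/k)$ in total. For $i\le k/2$ we have $0\le\bar g_{k-i}-\bar g_k\le2\sigma i/k$, and so $\bar G_{k-i}-\bar G_k\lesssim k^{-\alpha}i/k$. The $i$th term thus has norm at most a constant times $i^{\alpha-2}k^{-\alpha}(i/k)^{1-\alpha}\|X\|_*=\|X\|_*/(ik)$. Summing over $i$ proves (11).

Second, Burkholder's inequality [11] states that martingale differences satisfy $\|\sum_j\Delta_j\|\lesssim\|(\sum_j\Delta_j^2)^{1/2}\|$. For $M$ terms the right side is at most $M^{1-\mu}\max_j\|\Delta_j\|$, since $1-\mu=\max(1/\beta,1/2)$. Suppose that the sequence $X^j$ has mean zero and depends only on stresses of type $j$, and that $B^j$ depends only on types below $j$. Applying the inequality to each entry and to each increment gives
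$$\Big\|\sum_{j\le M}B^jX^j\Big\|_*\lesssim M^{1-\mu}\max_j\|B^j\|_*\|X^j\|_*.\tag{12}$$

Now fix $a$ and a type $j$, and write $m_k=m_j(a,a+k)$ and $h_k=m_k-H_k$. The $h_k$ have uniformly bounded moments. For $i\le k/2$ and $x>0$,
$$\mathbb P(m_k-m_{k-i}>x)\le ie^{-x}\,\mathbb Ee^{-m_{k-i}}=\frac{ie^{-x}}{k-i+1}\le\frac{2i}ke^{-x}.$$
Since $1/\beta=1-\alpha$, it follows that $\|h\|_*\lesssim1$.

Let $\xi_k=(1-\sigma m_k)_+/\bar g_k-1$. With $o_k=(m_k-1/\sigma)_+$, we have
$$\bar g_k\xi_k=-\sigma h_k+\sigma(o_k-\mathbb Eo_k).$$
Here $\|o\|_*\lesssim K(Ke^{-1/\sigma})^{1/\beta}$ is exponentially small in $M$, and $\|1/\bar g-1\|_*\lesssim\sigma\ell$. Hence
$$\|\xi+\sigma h\|_*\lesssim\sigma^2\ell,\qquad\|\xi\|_*\lesssim\sigma.$$

Restore the index $j$ and set $P^j=\prod_{l\le j}(1+\xi^l)$, so that $Y(a,a+k)=(\mathcal L(P^M-1))_k$. Applying (12) to $P^j-1=\sum_{l\le j}P^{l-1}\xi^l$ gives
$$\max_j\|P^j-1\|_*\lesssim M^{-\mu}\big(1+\max_j\|P^j-1\|_*\big),$$
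so the left side is $O(M^{-\mu})$. A second application of (12) shows that
$$P^M-1+\sigma\sum_jh^j=\sum_j(P^{j-1}-1)\xi^j+\sum_j(\xi^j+\sigma h^j)$$
has $*$-norm $O(M^{-2\mu})$.

Let $Y'(a,a+k)=-\sigma\sum_j(\mathcal Lh^j)_k$. The terms $k>K$ being negligible, (11) yields
$$\delta:=\sum_kq^k\|Y(0,k)\|\lesssim\ell^2M^{-\mu},\qquad\sum_kq^k\|Y(0,k)-Y'(0,k)\|\lesssim\ell^2M^{-2\mu}.$$
By independence and stationarity, Eq. (8) gives
$$\|u_t/W-1\|\le\delta\,(1+\|u_t/W-1\|),$$
so $\|u_t/W-1\|\le2\delta$. Replacing $u_{t-k}$ by $W$ in Eq. (8) therefore changes $u_t/W$ by at most $2\delta^2$ in norm. Replacing $Y$ by $Y'$ costs a further $O(\ell^2M^{-2\mu})$.

It remains to identify $\sum_kq^kY'(t-k,t)$. For $k\ge1$ we have $\bar G_k=\sum_id_i\bar G_{k-i}$, and so
$$-(\mathcal Lm)_k=\sum_{i=1}^kd_i\bar G_{k-i}(m_k-m_{k-i}).$$
Take $a=t-k$, multiply by $q^k$, sum over $k$, and put $n=k-i$. The result is $Z_j$, up to negligible terms with $i>K$. This proves (10).

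Up to negligible terms, the same identity gives $\mathbb EZ_j=W\sum_kw_kH_k\lesssim\ell$. With (11) it also gives $\|Z_j-\mathbb EZ_j\|\lesssim\ell^2$. ∎

### One large stress

Define
$$J_{j,a}=\sum_{k\ge0}w_k\big[\omega_{a,j}-m_j(a-1-k,a-1)\big]_+,\qquad R_n=\sum_{i=n}^Kd_iq^i,$$
$$U_t=\max_{j,\ 1\le n\le K}R_nJ_{j,t+1-n}.$$
One may think of $\sigma WJ_{j,a}$ as the avalanche caused directly by stress $j$ at time $a$, and of $R_n$ as the proportion of it that recurs $n-1$ steps later. All the $J_{j,a}$ have the same law, that of a variable $J$.

For $n\le K$ we have
$$0\le r_{n-1}-R_n\le1-\sum_{i\le K}d_iq^i\le2W.$$
Consequently
$$R_n\lesssim n^{\alpha-1},\qquad R_n\sim\rho_{n-1}\ \text{ when }nf\to0.\tag{13}$$

**Lemma 3.** *There is $\theta>0$ such that the following hold if $\kappa$ is small enough and $M\le y\le z_0/W$. Outside an event of probability $O(M^{1-\theta}y^{-\beta})$:*

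(i) *$|u_t/W-1-\sigma U_t|\le M^{-\theta}\sigma y$;*

(ii) *at most one pair $(j,n)$ with $n\le2K$ has $J_{j,t+1-n}>M^{-\theta}y\,n^{1-\alpha}$.*

*Moreover, for $y'\ge y/2$,*
$$\mathbb P(U_t>y')=M\sum_{n\le K}\mathbb P(R_nJ>y')+O(M^{1-\theta}y^{-\beta}).\tag{14}$$

*Proof.* Choose $\epsilon>0$ with $3\epsilon\le\alpha$ and $\beta(1-10\epsilon)\ge1+2\epsilon$. We take $\kappa<\theta\le\epsilon/2$, so that $\ell\le y^{\epsilon/2}$. Note also that $\log y\lesssim\ell$.

Consider one type of stress and count time backwards, writing $\omega_n=\omega_{t+1-n,j}$ and $J_n=J_{j,t+1-n}$. Let $L_v(i)$ be the length of the initial run of $\omega_{i+1},\omega_{i+2},\dots$ that stays at or below $v$. Put
$$\Psi(n)=\sum_{k=0}^nw_k\lesssim(n+1)^{1-\alpha},\qquad F_i(v)=\int_0^v\Psi\big(L_{v'}(i)\big)\,dv'.$$
Writing each positive part as an integral over levels gives
$$J_n=F_n(\omega_n),\qquad Z_j=\sum_{i\le K}d_iq^iF_i(\omega_i^*),\qquad\omega_i^*=\max_{n\le i}\omega_n.\tag{15}$$

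Call the type *regular* if $\omega_i\le y^\epsilon$ and $L_v(i)\le y^\epsilon e^v$ for all $i\le2K$ and $0\le v\le y^\epsilon$. A union bound over $i$ and integer $v$ shows that this fails with probability $O(Ky^\epsilon e^{-y^\epsilon/3})$. Even after multiplication by $M^2K$, this is smaller than every power of $1/y$.

Let $b=y^{\beta(1-5\epsilon)}\ge y$ and $v_n=\log(bn)$. Call $(j,n)$ *large* if $n\le2K$ and $\omega_n>v_n$. These events are independent and have probabilities $1/(bn)$. The probability of two or more large pairs is therefore at most a constant times
$$(M\ell/b)^2\le My^{-\beta}\,y^{1+\epsilon-\beta(1-10\epsilon)}\le My^{-\beta-\epsilon}.\tag{16}$$
For a regular type,
$$F_i(v_n)\lesssim y^\epsilon(bn)^{1-\alpha}=y^{1-4\epsilon}n^{1-\alpha}\qquad(i,n\le2K).\tag{17}$$
This bounds $J_n$ for every pair that is not large, and proves (ii).

Call a type *quiet* if it is regular and has no large pair. In that case $\omega_i^*\le v_i$ for all $i\le K$. Since $\sum_{i\le K}d_ii^{1-\alpha}\lesssim\ell$, Eqs. (15) and (17) give $Z_j\lesssim y^{1-3\epsilon}$.

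Next suppose that a regular type has exactly one large pair $(j,n)$. We claim that for all $i\le K$,
$$\big|F_i(\omega_i^*)-J_n\mathbf 1_{i\ge n}\big|\lesssim y^{1-4\epsilon}i^{1-\alpha}.$$
If $i<n$ or $\omega_n\le v_i$, each term obeys the bound separately, by (17). Otherwise $\omega_i^*=\omega_n$, and $L_v(n)=i-n+L_v(i)$ for all $v>v_i$. As $w_k$ is nonincreasing, the integrands of $F_n$ and $F_i$ then differ by at most $\Psi(i)$ on $(v_i,\omega_n)$. This interval has length at most $y^\epsilon$, and the integrals over $(0,v_i)$ obey (17). The claim follows, and summing over $i$ gives
$$Z_j=R_nJ_n+O(y^{1-3\epsilon}).$$

Let $Z_j'$ equal $Z_j$ if type $j$ is quiet, and zero otherwise. When all types are regular and at most one pair is large, we have shown that
$$\sum_jZ_j=U_t+\sum_jZ_j'+O(y^{1-3\epsilon}).$$
The $Z_j'$ are independent and bounded by $O(y^{1-3\epsilon})$. Their total variance is $O(M\ell y^{1-3\epsilon})=O(y^{2-5\epsilon/2})$. By Bernstein's inequality, their sum lies within $y^{1-\epsilon}$ of its mean, except with probability $2\exp(-cy^{\epsilon/2})$ for some $c>0$.

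A type fails to be quiet with probability $O(\ell/y)$. Hölder's inequality therefore gives
$$M\,\mathbb E(Z_j-Z_j')\lesssim M\ell^2(\ell/y)^\alpha\le y^{1-\epsilon}.$$
Thus $\sum_j(Z_j-\mathbb EZ_j)=U_t+O(y^{1-\epsilon})$ outside the exceptional events.

By Markov's inequality, the remainder in (10) exceeds $\frac12M^{-\theta}\sigma y$ with probability at most a constant times
$$(\ell^4M^{1-2\mu+\theta})^\beta y^{-\beta}.$$
Since $(1-2\mu)\beta<1$, this is $O(M^{1-\theta}y^{-\beta})$ when $\theta$ and $\kappa$ are small enough. This proves (i).

Finally, let $\mathcal N\le MK$ count the pairs with $R_nJ_{j,t+1-n}>y'$. The sum in (14), with its factor $M$, exceeds $\mathbb P(U_t>y')$ by $\mathbb E(\mathcal N-1)_+$. When all types are regular, only large pairs are counted, by (13) and (17). So this expectation is bounded as in (16). ∎

### The size of a shock

**Lemma 4.** *For all $z>0$,*
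$$\mathbb P(WJ>z)\lesssim f\min(z^{-\beta},z^{-2\beta}).\tag{18}$$
*If $z$ stays bounded and $z/W\to\infty$, then $\mathbb P(WJ>z)\sim f\phi(z)$. The function $\chi$ is positive and continuous on $[0,\infty)$, satisfies $\chi(z)\lesssim\min(1,z^{-\beta})$, and has $\chi(0)=\mathbb E\Theta^\beta/\Gamma(2-\alpha)^\beta$.*

*Proof.* By (15), $J=F(\omega)$, where $F=F_0$ and $\omega$ is an independent unit exponential. The run length $L_v$ is geometric, with $\mathbb E(L_v+1)^2\le2e^{2v}$. Minkowski's inequality gives
$$\|WF(v)\|_{2\beta}\lesssim(fe^v)^{1-\alpha},$$
and hence
$$\mathbb P(WF(v)>z)\lesssim\min\{1,(fe^vz^{-\beta})^2\}.\tag{19}$$
Integrating against $e^{-v}dv$ gives the first bound in (18). Since $W\Psi\le1$, we also have $\|WF(v)\|_{2\beta}\lesssim1+v-\ell$ for $v\ge\ell$. Together the two norm estimates give $\mathbb E(WJ)^{2\beta}\lesssim f$, and so the second bound.

For the asymptotics, pass to a subsequence with $z\to z_*\ge0$, and put $\Lambda=z^\beta/f\to\infty$. Then
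$$\frac{z^\beta}f\,\mathbb P(WJ>z)=\int_{-\log\Lambda}^\infty e^{-v}\,\mathbb P\Big(\frac{WF(\log\Lambda+v)}z>1\Big)\,dv.\tag{20}$$
The points $(n/\Lambda,\ \omega_n-\log\Lambda)$ converge in law to the Poisson process introduced above. So the monotone functions $v\mapsto L_{\log\Lambda+v}/\Lambda$ converge to $T_v$ in finite-dimensional distributions. By Lemma 1, $W\Psi(\lfloor\Lambda x\rfloor)/z\to Q_{z_*}(x)$ locally uniformly.

Levels below $\log\Lambda-V$ contribute $O(e^{-(1-\alpha)V})$ to the mean of $WF/z$, uniformly in $M$. It follows that $WF(\log\Lambda+v)/z$ converges in law to $I_{z_*}(v)$. Because $I_{z_*}$ is strictly increasing, $\mathbb P(I_{z_*}(v)=1)=0$ for almost every $v$. By (19), the integrand in (20) is at most a constant times $e^{-|v|}$. So (20) tends to $\chi(z_*)$.

The same domination shows that $\chi$ is continuous. It is positive because $I_z(v)\to\infty$ as $v\to\infty$, and its bounds follow from (18). Finally, shifting the level and rescaling time shows that $I_0(v)$ has the law of $e^{(1-\alpha)v}\Theta/\Gamma(2-\alpha)$. Integrating over $v$ gives $\chi(0)$. ∎

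*Proof of Theorem 1.* The formula for $\bar s$ follows from (7) and Lemma 1. Put $z=s/\sigma$ and $y=qz/W$. Then $M\le y\le z_0/W$, and $y^{-\beta}$ is comparable to $fz^{-\beta}$.

The event $s_t>\bar s+s$ is the event $u_t/W-1>\sigma y$. By Lemma 3, its probability lies between two expressions of the form
$$M\sum_{n\le K}\mathbb P(WJ>z'/R_n)+O(M^{1-\theta}fz^{-\beta}),\qquad z'\sim z.\tag{21}$$
The error term is $o(Mf\Phi(z))$, since $\Phi(z)\ge\phi(z)\gtrsim z^{-\beta}$. It suffices to evaluate the sum along subsequences with $z\to z_*$.

If $z_*>0$, the $n$th term divided by $f$ tends to $\phi(z_*/\rho_{n-1})$ and is $O(n^{-2})$, by (13) and Lemma 4. The series (2) converges uniformly near $z_*$ for the same reason. So the sum is asymptotic to $f\Phi(z)$.

If $z_*=0$, fix a large $n_0$. By (18), the terms with $n<n_0$ or $n>z^{-\beta}/n_0$ add up to $O(fz^{-\beta}\log n_0)$. For the other terms $nf\to0$, and $z'/R_n\lesssim n_0^{\alpha-1}$. Each of them therefore equals
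$$\chi(0)\,c_\alpha^\beta\,\frac{fz^{-\beta}}n,$$
up to a relative error that vanishes uniformly as $M\to\infty$ and then $n_0\to\infty$. The sum is thus asymptotic to
$$\beta c_\alpha^\beta\chi(0)\,fz^{-\beta}\log(1/z)=Afz^{-\beta}\log(1/z).$$
The same splitting of the series (2) gives $\Phi(z)\sim Az^{-\beta}\log(1/z)$. ∎

At $\alpha=\frac12$, where $\tau=3$, the amplitude is elementary. For $\lambda>1$ we have
$$\mathbb P(T_0>a^2,\ T_{-\log\lambda}>b^2)=\exp[-\max(a^2,b^2)-(\lambda-1)b^2].$$
Integrating over $a,b>0$ gives $\mathbb E(T_0T_{-\log\lambda})^{1/2}$, and scaling then yields
$$\mathbb E\Theta^2=\int_1^\infty\Big[\frac1\lambda+\frac{\arctan\sqrt{\lambda-1}}{\sqrt{\lambda-1}}\Big]\frac{d\lambda}\lambda=1+\frac{\pi^2}4 .$$
Hence $A=2e^\gamma(4+\pi^2)/\pi^3$ in this case.

## III. Connection with other models

The mean survival probability decays as $k^{-\alpha}$, and the mean response as $n^{\alpha-1}$. This pair of exponents is familiar from renewal theory and from Bouchaud's trap model [12]. What is particular to coherent noise is that all agents share one realization of the kernel $G$, so their activity fluctuates however many of them there are.

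Lemma 3 is an instance of the single big jump principle [13]. For a moving average of independent variables with tail index $\beta$ and nonnegative coefficients $\rho_n$, the tail is multiplied by $\sum_n\rho_n^\beta$ under suitable summability conditions [14]. Those results do not apply here, because our shocks are dependent and $\rho_n^\beta\sim c_\alpha^\beta/n$ is not summable. They do explain the form of Eq. (2), with the logarithm arising from the marginal divergence. Similar borderline corrections are known for stochastic recursions [15].

Sornette and Ouillon [16] have also combined power-law sources with power-law memory in a model of earthquakes. There the two laws are inputs. Here both come from exponential stresses, and the relation $\beta(1-\alpha)=1$ between their exponents holds without tuning.

## IV. Discussion

The terms $n\ge1$ in Eq. (2) are aftershocks, and the same method gives their distribution in time. Say that a *main shock* of size greater than $s$ occurs at time 0 if $s_0-s_{-1}>s$.

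**Theorem 2.** *Under the conditions of Theorem 1, with $z=s/\sigma$, such a main shock has probability asymptotic to $Mf\phi(z)$. Uniformly for $0\le t\le M^\kappa$ with $z\le z_0\rho_t$,*
$$\mathbb P\big(s_t>\bar s+s\ \big|\ s_0-s_{-1}>s\big)\sim\frac{\phi(z/\rho_t)}{\phi(z)}.\tag{22}$$
*In particular, if $t\to\infty$ and $tz^\beta\to0$, this probability is asymptotic to $c_\alpha^\beta/t$.*

*Proof.* Take $y$ as in the proof of Theorem 1. Discard the exceptional events of Lemma 3 at the times $-1$, $0$ and $t$, and put $J^*=\max_jJ_{j,0}$.

Since $R_n$ is nonincreasing, $U_0\le\max(U_{-1},R_1J^*)$. By part (i), a main shock therefore requires $J^*>y/2$.

Conversely, suppose that $J^*>y/2$. As $\kappa<\theta$, the stress that produces $J^*$ is the one singled out in part (ii), both at time 0 and at time $t$. With (13) this gives
$$U_{-1}=o(y),\qquad U_0=R_1J^*+o(y),\qquad U_t=R_{t+1}J^*+o(y).$$
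The main shock event is thus sandwiched between the events $R_1J^*>(1\pm o(1))y$. Its intersection with $\{s_t>\bar s+s\}$ is sandwiched between the events $R_{t+1}J^*>(1\pm o(1))y$.

The $J_{j,0}$ are independent, and $My^{-\beta}\to0$. So Lemma 4 and (13) give the probabilities $Mf\phi(z)$ and $Mf\phi(z/\rho_t)$. The second is at least a constant times $My^{-\beta}/(t+1)$, which dominates the discarded probability. Finally, when $z/\rho_t\to0$, the ratio in (22) is asymptotic to $\rho_t^\beta$. ∎

This is Omori's law, with exponent exactly 1 for every $\alpha$. Newman and Sneppen argued for that value with a single stress [2,3]. Wilke, Altmeyer and Martinetz [7] found that the single-stress exponent in fact depends on the stress distribution and on the size thresholds used. Equation (22) concerns a different regime and conditions on a jump in activity, so it does not conflict with their findings.

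Among avalanches exceeding $\bar s+s$, the proportion that are main shocks is
$$\frac{\phi(z)}{\Phi(z)}\sim\frac1{\beta c_\alpha^\beta\log(1/z)}\qquad(z\to0).$$
Almost all large events are therefore aftershocks. The TAA discards these, and with them the leading part of the tail.

There is a simple way to see why. A main shock of size $s'$ keeps the activity above $s$ for about $(c_\alpha s'/s)^\beta$ steps, while the frequency of such shocks falls as $s'^{-\beta}$. Every decade of main shock sizes then contributes equally. A similar near balance has been reported for real earthquakes [17].

The condition $\alpha<1$ is needed. The first bound in Lemma 1(b) holds for any fixed $\alpha$, and for $\alpha>1$ it keeps $W$ bounded away from zero. The window $\bar s\ll s\ll\sigma$ is then empty.

Our theorems are asymptotic in $M$, and we have not optimized $\kappa$. They do not cover a single stress or Gaussian stresses. Reference [2] does not give the value of $\sigma$ used in its runs with $M\le50$, so we make no quantitative comparison with those data. What Eq. (5) establishes is that large $M$ does not by itself select the exponent 3.

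## V. Conclusion

We have derived the avalanche tail of the many-stress coherent noise model from its exact dynamics. The exponent is $\tau=1+1/(1-M\sigma)$. It tends to 2 for weak total stress, passes through 3 at $M\sigma=\frac12$, and diverges as $M\sigma\to1$. The power law carries a logarithmic factor produced by aftershocks, which dominate the tail and obey Omori's law with an explicit amplitude.

## References

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] M. E. J. Newman and K. Sneppen, Phys. Rev. E **54**, 6226 (1996); cond-mat/9606066.

[3] K. Sneppen and M. E. J. Newman, Physica D **110**, 209 (1997); cond-mat/9611229.

[4] M. E. J. Newman, J. Theor. Biol. **189**, 235 (1997); adap-org/9702003.

[5] A. Celikoglu, U. Tirnakli and S. M. D. Queirós, Phys. Rev. E **82**, 021124 (2010); arXiv:1003.0361.

[6] D. Marković and C. Gros, Phys. Rep. **536**, 41 (2014); arXiv:1310.5527.

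[7] C. Wilke, S. Altmeyer and T. Martinetz, Physica D **120**, 401 (1998); physics/9710023.

[8] U. Tirnakli and S. Abe, Phys. Rev. E **70**, 056120 (2004); cond-mat/0405398.

[9] T. Kaluza, Math. Z. **28**, 161 (1928); R. A. Horn, J. Math. Anal. Appl. **31**, 130 (1970).

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.1.

[11] D. L. Burkholder, Ann. Probab. **1**, 19 (1973).

[12] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

[13] S. V. Nagaev, Ann. Probab. **7**, 745 (1979).

[14] R. Davis and S. Resnick, Ann. Probab. **13**, 179 (1985).

[15] E. Damek and B. Kołodziejek, arXiv:1701.02625.

[16] D. Sornette and G. Ouillon, Phys. Rev. Lett. **94**, 038501 (2005); physics/0407053.

[17] A. Helmstetter, Y. Y. Kagan and D. D. Jackson, J. Geophys. Res. **110**, B05S08 (2005).
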